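\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,a4wide}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Truncated roots and hypercyclic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{47A16}
\keywords{hypercyclic algebras, weighted shifts, convolution operators}

\begin{abstract}
Bayart, Costa J\'unior and Papathanasiou proved that every hypercyclic weighted shift on a regular Fr\'echet sequence algebra for the Cauchy product supports a dense, not finitely generated hypercyclic algebra. We give a short proof, based on a truncated formal root. We also simplify the proofs of their Baire criterion, of their theorem on convolution operators, and of their theorem on frequently hypercyclic algebras in $c_0$. The last proof uses an explicit weight and works on every $\ell_p$, which answers one of their questions.
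\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a continuous linear operator on an $F$-algebra $X$, that is, on a completely metrizable topological algebra. A vector is \emph{hypercyclic} if its orbit under $T$ is dense. A \emph{hypercyclic algebra} is a nonzero subalgebra all of whose nonzero elements are hypercyclic. The first example, for the derivative $D$ on $H(\CC)$, is due to Shkarin \cite{Sh} and to Bayart and Matheron \cite{BM}. Bayart, Costa J\'unior and Papathanasiou \cite{BCP} later obtained general existence theorems for weighted shifts and convolution operators. The purpose of this paper is to prove these theorems more simply. No result of \cite{BCP} is used.

\subsection{Existence of hypercyclic algebras}

A \emph{Fr\'echet sequence algebra} is a Fr\'echet space $X\subset\CC^{\NN_0}$ with continuous coordinates, which is an algebra for the Cauchy product or for the coordinatewise product, and whose topology is given by a non-decreasing sequence $(\|\cdot\|_r)$ of submultiplicative seminorms. A sequence $w$ of nonzero complex numbers defines the shift $B_w(x_0,x_1,\dots)=(w_1x_1,w_2x_2,\dots)$. We put $W_0=1$ and $W_n=w_1\cdots w_n$.

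Our main concern is the following characterization, \cite[Theorem 1.3]{BCP}.

\begin{theorem}\label{thm:cauchy}
Let $X$ be a Fr\'echet sequence algebra for the Cauchy product in which the canonical sequence $(e_n)$ is a Schauder basis. Suppose that for each $r$ there are $q$ and $C$ with
\begin{equation}\label{eq:reg}
\|e_n\|_r\,\|e_k\|_r\le C\|e_{n+k}\|_q\qquad(n,k\ge0).
\end{equation}
A continuous shift $B_w$ on $X$ is hypercyclic if and only if it supports a dense hypercyclic algebra which is not finitely generated.
\end{theorem}

In \cite{BCP}, $X$ is called regular if in addition it has a continuous norm. We do not need that assumption.

The difficulty is to find a small vector whose $m$th power is sent near a given target by an iterate of $B_w$. Falc\'o and Grosse-Erdmann \cite{FG1}, who treated mixing shifts, and then \cite{BCP}, use a block $v$ together with a separate monomial $\varepsilon e_J$. The target comes from the cross term $m\varepsilon^{m-1}e_{(m-1)J}v$. This forces $\varepsilon$ to be balanced between three competing estimates, which rest on inequalities for products of displaced weights.

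We take instead the leading terms of the formal $m$th root of a preimage of the target. The target is then reached exactly, there is no parameter to balance, and $m=1$ is not a separate case. Prescribing the leading coefficients of a power through a triangular system is an older idea, used for $D$ and its polynomials in \cite[Theorem 8.26]{BM} and \cite{BeCP1}. What we add is that, for an arbitrary shift, the normalized solution is a \emph{fixed polynomial in finitely many consecutive weights}. The continuity of $B_w$ absorbs any such factor.

For the coordinatewise product, the characterization is \cite[Theorem 1.2]{BCP}.

\begin{theorem}\label{thm:coord}
Let $X$ be a Fr\'echet sequence algebra for the coordinatewise product, with a continuous norm and with $(e_n)$ as a Schauder basis. A continuous shift $B_w$ on $X$ supports a dense hypercyclic algebra which is not finitely generated if and only if, for some sequence of integers $(n_k)$,
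\begin{equation}\label{eq:coord}
|W_{n_k+l}|^{-\gamma}e_{n_k+l}\to0\qquad\text{for all }\gamma>0\text{ and }l\ge0.
\end{equation}
\end{theorem}

Asking this only for $l\ge1$ gives an equivalent condition, as one sees on replacing $n_k$ by $n_k+1$. For this theorem our gain is confined to the Baire criterion. The verification of the criterion is that of \cite{BCP}, and we include it for completeness.

The next statement contains \cite[Theorem 1.1]{BCP}, where it is assumed that $\phi(t\zeta)\to0$ as $t\to+\infty$ for some $\zeta\in\CC$. In that case one takes $a=t\zeta$ with $t$ large.

\begin{theorem}\label{thm:conv}
Let $\phi$ be an entire function of exponential type, not of the form $ce^{bz}$, with $|\phi(0)|>1$. Suppose that for each $M\ge1$ there is $a\in\CC$ with $|\phi(ja)|<1$ for $j=1,\dots,M$. Then $\phi(D)$ supports a hypercyclic algebra in $H(\CC)$.
\end{theorem}

\subsection{Frequently hypercyclic algebras}

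A vector is \emph{frequently hypercyclic} if its orbit visits each non-empty open set along a set of times of positive lower density. Frequently hypercyclic algebras are defined accordingly. For the coordinatewise product on $\ell_p$, Falc\'o and Grosse-Erdmann \cite{FG2} showed that there is no such algebra when $W_n=\lambda^n$ or $W_n=(n+1)^\alpha$. An example on $c_0$ is obtained in \cite[Theorem 1.6]{BCP} by an inductive construction of sets of integers and then of a weight, and the case of $\ell_p$ is asked in \cite[Section 5.6]{BCP}. One explicit weight of intermediate growth handles all these spaces.

\begin{theorem}\label{thm:fhc}
Let $w$ be defined by $W_n=\exp\big(\log^2(n+1)\big)$. Then $B_w$ supports a frequently hypercyclic algebra, for the coordinatewise product, on $c_0$ and on each $\ell_p$, $1\le p<\infty$.
\end{theorem}

\subsection{Organization of the paper}

Section 2 contains the Baire criterion. Theorems \ref{thm:cauchy} and \ref{thm:coord} are proved in Section 3, Theorem \ref{thm:conv} in Section 4 and Theorem \ref{thm:fhc} in Section 5. The proof of Theorem \ref{thm:cauchy} is complete at the end of Section 3.1. Section 6 shows that \eqref{eq:reg} cannot be omitted. We do not revisit the results of \cite{BCP} on upper frequently hypercyclic algebras or on closed algebras.

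\subsection{Notations}

For $u\in X^d$ and $\alpha\in\NN_0^d\setminus\{0\}$ we write $u^\alpha=u_1^{\alpha_1}\cdots u_d^{\alpha_d}$, omitting the factors with exponent zero. The symbol $c^{1/m}$ denotes any $m$th root of $c$. We shall often use the formula $(B_w^Nx)_l=W_{N+l}\,x_{N+l}/W_l$.

\section{A general criterion}

The following is \cite[Theorem 2.1]{BCP}, which extends criteria from \cite{BM,BP}. The original proof uses compact families of polynomials and, because $\beta$ may depend on the open sets, the Bourdon--Feldman theorem. We need neither, since it suffices to approach one hypercyclic vector. The passage to infinitely many generators is as in \cite{BP} and \cite[Section 2]{CWZ}.

\begin{theorem}\label{thm:crit}
Let $T$ be a continuous operator on a separable commutative $F$-algebra $X\ne\{0\}$, and let $d\ge1$. Suppose that, given a finite non-empty set $A\subset\NN_0^d\setminus\{0\}$, non-empty open sets $U_1,\dots,U_d,V$ and a neighbourhood $O$ of $0$, there are $u\in U_1\times\dots\times U_d$, $\beta\in A$ and $N\ge1$ with
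\begin{equation}\label{eq:crit}
T^N(u^\beta)\in V,\qquad T^N(u^\alpha)\in O\quad(\alpha\in A\setminus\{\beta\}).
\end{equation}
Then, for all $u$ in a residual subset of $X^d$, the vector $P(u)$ is hypercyclic for every polynomial $P\neq0$ with $P(0)=0$. If the hypothesis holds for every $d$, then $T$ supports a dense hypercyclic algebra which is not finitely generated.
\end{theorem}

\begin{proof}
Let $V$ run through a countable base of non-empty open sets, and $O$ through a countable base of open neighbourhoods of $0$. For each triple $(A,V,O)$, the set of $u$ satisfying \eqref{eq:crit} for some $\beta$ and $N$ is open, and it is dense by hypothesis. Take $u$ in the intersection of these countably many sets. The choice $A=\{(1,0,\dots,0)\}$ shows that $u_1$ is hypercyclic.

Write $P(u)=\sum_{\alpha\in A}c_\alpha u^\alpha$ with all $c_\alpha\ne0$. Let $V$ shrink to $u_1$ and $O$ to $0$. Since $A$ is finite, the same $\beta$ occurs infinitely often, and we get integers $N_j$ with $T^{N_j}P(u)\to c_\beta u_1$. So the closure of the orbit of $P(u)$ contains the hypercyclic vector $c_\beta u_1$. Being closed and invariant, it is $X$.

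Suppose that the hypothesis holds for every $d$. The projections $X^\NN\to X^d$ are continuous and open, and the sequences with dense range form a dense $G_\delta$ subset of $X^\NN$. By Baire's theorem, some dense sequence $(u_i)$ has the above property for each of its initial segments. It generates a dense hypercyclic algebra. The $u_i$ satisfy no polynomial relation $P(u)=0$ with $P\ne0$ and $P(0)=0$, because $0$ is not hypercyclic. Hence no finite set of them generates this algebra, and it is not finitely generated.
\end{proof}

\section{Weighted shifts on Fr\'echet sequence algebras}

\subsection{The Cauchy product}

Let $X$ and $B_w$ be as in Theorem \ref{thm:cauchy}. Put $z=e_1$, so that $e_n=z^n$ and the finite sequences are the polynomials in $z$. They are dense in $X$, and $B_w^N$ annihilates those of degree less than $N$. Condition \eqref{eq:reg} is used only in the next lemma.

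\begin{lemma}\label{lem:null}
Let $(c_k)$ be complex numbers and let $(n_k)$ be integers tending to $+\infty$.
\begin{enumerate}[(a)]
\item For a fixed $j\in\mathbb Z$, we have $c_kz^{n_k}\to0$ if and only if $c_kz^{n_k+j}\to0$.
\item If $c_kz^{n_k}\to0$, then $Q(w_{n_k},\dots,w_{n_k-p+1})\,c_kz^{n_k}\to0$ for every fixed polynomial $Q$ in $p$ variables.
\item If $m\ge1$ and $c_k^mz^{mn_k}\to0$, then $c_kz^{n_k}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By symmetry we may take $j\ge0$. One implication is the continuity of multiplication by $z^j$. For the other, \eqref{eq:reg} gives $\|z^j\|_r\|c_kz^{n_k}\|_r\le C\|c_kz^{n_k+j}\|_q$, and $\|z^j\|_r>0$ for all large $r$.

(b) By (a) and continuity, $w_{n_k-j}c_kz^{n_k-j-1}=B_w(c_kz^{n_k-j})\to0$. By (a) again, $w_{n_k-j}c_kz^{n_k}\to0$. Now iterate and take linear combinations.

(c) Iterating \eqref{eq:reg}, we find for each $r$ some $q$ and $C$ with $\|c_kz^{n_k}\|_r^m\le C\|c_k^mz^{mn_k}\|_q$.
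\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cauchy}]
Only the direct implication needs a proof. Let $\xi$ be a hypercyclic vector. There are $n_k\to\infty$ with $W_{n_k}\xi_{n_k}=(B_w^{n_k}\xi)_0\to1$. Moreover $\xi_nz^n\to0$, because $(z^n)$ is a basis. Hence
\begin{equation}\label{eq:hc}
W_{n_k}^{-1}z^{n_k}\to0.
\end{equation}
Let $A,U_1,\dots,U_d,V$ be as in Theorem \ref{thm:crit}. Fix a nonzero polynomial $y=\sum_{l=0}^py_lz^l\in V$ of degree $p$. We shall find $u\in U_1\times\dots\times U_d$, $\beta\in A$ and $N\geq1$ such that $B_w^N(u^\beta)=y$ and $B_w^N(u^\alpha)=0$ for every other $\alpha\in A$.

\smallskip
\emph{Step 1: the choice of $\beta$.}
After relabelling the variables, $m=\max_{\alpha\in A}\alpha_1\ge1$. Fix a polynomial $x\in U_1$, and an integer $L$ larger than all entries of all elements of $A$. Each $U_i$ contains polynomials of every large degree (add a small monomial to one of its polynomials). So, for some integer $K>p$, we can fix polynomials $u_i\in U_i$ of degree $KL^i$ for $2\le i\le d$. The numbers
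\[
s(\alpha)=K\sum_{i=2}^d\alpha_iL^i\qquad(\alpha\in A,\ \alpha_1=m)
\]
are distinct multiples of $K$. Let $\beta$ give the largest one, and put $s=s(\beta)$. Then
\[
u_2^{\beta_2}\cdots u_d^{\beta_d}=z^sG(1/z)
\]
for a polynomial $G$ with $G(0)\ne0$. If $d=1$, then $s=0$ and $G=1$.

Since $B_w(W_n^{-1}z^n)=W_{n-1}^{-1}z^{n-1}$, we may lower each $n_k$ by less than $m$ without affecting \eqref{eq:hc}. We can thus assume that $n_k=mJ_k+s$ with integers $J_k\to\infty$. From now on $k$ is large, and we write $n=n_k$, $J=J_k$ and $N=n-p$.

\smallskip
\emph{Step 2: the truncated root.}
The polynomial $Y=\sum_{l=0}^py_lW_lW_{N+l}^{-1}z^{N+l}$ satisfies $B_w^NY=y$. Factoring out $W_n^{-1}z^n$ gives
\[
Y=W_n^{-1}z^nF(1/z),\qquad F(t)=\sum_{j=0}^py_{p-j}W_{p-j}\,(w_nw_{n-1}\cdots w_{n-j+1})\,t^j .
\]
Note that $F(0)=y_pW_p$ is nonzero and independent of $k$. We solve
\begin{equation}\label{eq:root}
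H(t)^mG(t)\equiv F(t)\pmod{t^{p+1}},\qquad H(t)=\sum_{j=0}^pa_jt^j .
\end{equation}
Let $a_0$ be a fixed $m$th root of $F(0)/G(0)$. For $1\le j\le p$, the coefficient of $t^j$ in $H^mG$ is $ma_0^{m-1}G(0)\,a_j$ plus a fixed polynomial in $a_0,\dots,a_{j-1}$. By induction \eqref{eq:root} has a solution, and
\[
a_j=Q_j(w_n,\dots,w_{n-p+1})
\]
with polynomials $Q_j$ that do not depend on $k$. Set
\[
u_1=x+W_n^{-1/m}z^JH(1/z)=x+\sum_{j=0}^pa_jW_n^{-1/m}z^{J-j}.
\]
The $m$th power of the $j$th term of this sum is
\[
Q_j(w_n,\dots,w_{n-p+1})^m\,W_n^{-1}z^{n-s-mj}.
\]
It tends to $0$ by \eqref{eq:hc} and parts (b) and (a) of Lemma \ref{lem:null}. By part (c), the term itself tends to $0$. Hence $u_1\in U_1$ for large $k$.

\smallskip
\emph{Step 3: counting degrees.}
Once $J>p+\deg x$, we have $u_1=W_n^{-1/m}z^J\widetilde H(1/z)$ for a polynomial $\widetilde H\equiv H\pmod{t^{p+1}}$. By \eqref{eq:root}, the polynomial
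\[
u^\beta-Y=W_n^{-1}z^n\,(\widetilde H^mG-F)(1/z)
\]
has degree less than $n-p=N$. Thus $B_w^N(u^\beta)=y$.

Let $\alpha\in A\setminus\{\beta\}$. If $\alpha_1=m$, then $\deg u^\alpha\le n-K<N$. If $\alpha_1<m$, then $\deg u^\alpha\le(m-1)J+O(1)<N$ for large $k$. In both cases $B_w^N(u^\alpha)=0$. So Theorem \ref{thm:crit} applies for every $d$.
\end{proof}

\subsection{The coordinatewise product}

\begin{proof}[Proof of Theorem \ref{thm:coord}]
We may assume that every $\|\cdot\|_r$ is a norm. Then $e_n^2=e_n$ gives $\|e_n\|_r\ge1$.

Let $\xi\ne0$ lie in a hypercyclic algebra. Each power $\xi^k$ is nonzero, hence hypercyclic. So we can choose $n_k$ such that $|W_{n_k+l}\,\xi_{n_k+l}^k|>1$ for $l\le k$, and so large that $\|\xi_ie_i\|_k<1/k$ for $i\ge n_k$. Then
\[
|W_{n_k+l}|^{-1/k}\|e_{n_k+l}\|_k<1/k\qquad(0\le l\le k).
\]
In particular $|W_{n_k+l}|>1$, so the bound persists when the exponent $-1/k$ is replaced by $-\gamma$ with $\gamma\ge1/k$. This proves \eqref{eq:coord}.

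Conversely, \eqref{eq:coord} implies that $|W_{n_k+l}|\to\infty$ for each $l$, and so $n_k\to\infty$. Given the data of Theorem \ref{thm:crit}, choose finite sequences $x_i\in U_i$ and $y\in V$. Choose rationally independent numbers $\kappa_1,\dots,\kappa_d>0$, scaled so that $\min_{\alpha\in A}\alpha\cdot\kappa=1$. The minimum is attained at a single $\beta$. For $l$ in the support of $y$, put $c_{k,l}=y_lW_l/W_{n_k+l}$ and fix a logarithm of this number. By \eqref{eq:coord},
\[
u_i=x_i+\sum_lc_{k,l}^{\kappa_i}e_{n_k+l}\to x_i.
\]
For large $k$ we have $B_w^{n_k}(u^\alpha)=\sum_ly_lc_{k,l}^{\alpha\cdot\kappa-1}e_l$. This equals $y$ if $\alpha=\beta$, and tends to $0$ for the other $\alpha\in A$. Theorem \ref{thm:crit} applies.
\end{proof}

\section{Convolution operators with $|\phi(0)|>1$}

Put $E_\lambda(z)=e^{\lambda z}$, so that $\phi(D)E_\lambda=\phi(\lambda)E_\lambda$. We use the classical fact that the $E_\lambda$, $\lambda\in\Lambda$, span a dense subspace of $H(\CC)$ whenever $\Lambda$ has an accumulation point \cite[Lemma 2.34]{GP}. The test vector and the convexity argument below come from \cite{Ba}, which develops the method of \cite{BeCP2}. Our simplification is to place the frequencies of the target near $0$. This removes the search along the ray, and the accompanying analytic continuation argument, in \cite[Section 3]{BCP}.

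\begin{proof}[Proof of Theorem \ref{thm:conv}]
We apply Theorem \ref{thm:crit} with $d=1$ and $\beta=m=\min A$. Let $M=\max A$, and let $a$ be given by the hypothesis. For a small $\delta>0$, the disc $\Delta=\{|\lambda|\le M\delta\}$ satisfies
\[
\rho:=\min_\Delta|\phi|>1,\qquad\max_\Delta|\phi|<\rho^{1+1/m},\qquad|\phi|<1\ \text{on }ja+\Delta\quad(1\le j\le M).
\]
Write $\phi=e^g$ on $\{|\lambda|<\delta\}$. Since $g$ is not affine, there are a point $\lambda_0$ of this disc and $\theta\in\CC$ with $\theta^2g''(\lambda_0)>0$. So $\log|\phi|=\operatorname{Re}g$ is strictly convex on a short segment $\Lambda$ of direction $\theta$ through $\lambda_0$, contained in that disc.

Choose $x\in U_1$ in the span of $\{E_\mu:|\mu-a|<\delta\}$. Choose a finite sum $y=\sum_\lambda b_\lambda E_\lambda\in V$ with $\lambda\in\Lambda$. Then
\[
u=x+\sum_\lambda\big(b_\lambda\phi(\lambda)^{-N}\big)^{1/m}E_{\lambda/m}
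\]
tends to $x$ as $N\to\infty$. For $n\in A$, expand $u^n$ into multiples of exponentials $E_\nu$ and apply $\phi(D)^N$.

A term with $j\ge1$ factors from $x$ has a bounded coefficient and $\nu\in ja+\Delta$, so its image tends to $0$. Any other term has $\nu=(\lambda_1+\dots+\lambda_n)/m\in\Delta$ with $\lambda_i\in\Lambda$. The coefficient of its image has modulus equal to a constant times
\[
\left(\frac{|\phi(\nu)|}{|\phi(\lambda_1)\cdots\phi(\lambda_n)|^{1/m}}\right)^N .
\]
If $n>m$, the quotient is less than $1$ by the choice of $\Delta$. If $n=m$ and the $\lambda_i$ are not all equal, it is less than $1$ by strict convexity. The images of the remaining terms add up to $y$. Hence $\phi(D)^N(u^m)\to y$, and $\phi(D)^N(u^n)\to0$ for the other $n\in A$.
\end{proof}

\section{Frequently hypercyclic algebras}

Let $W_n=\exp(\log^2(n+1))$. The weight $w$ is bounded, and $W_n$ grows faster than any power of $n$. Factoring the difference of squares $\log^2(i+1)-\log^2(j+1)$, we also get
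\begin{equation}\label{eq:double}
W_i/W_j\le(i+1)^2\qquad(i/2\le j\le i).
\end{equation}
Thus a loss $W_i/W_j$ of this kind is absorbed by any root $W_i^{-1/m}$. The vector below has the same shape as those of \cite{BCP,FG2}. The allocation of long blocks according to binary digits, and the factorization of $P$, appear in \cite{FG2}. The point of \eqref{eq:double} is that it allows blocks of merely geometric growth, which give positive lower density.

\begin{proof}[Proof of Theorem \ref{thm:fhc}]
The algebra $\ell_1$ embeds continuously and densely in $\ell_p$ and in $c_0$, so it suffices to work in $\ell_1$. Let $(y^{(k)},m_k)_{k\ge1}$ list, each infinitely often, all pairs formed by a finite sequence with entries in $\mathbb Q+i\mathbb Q$ and a positive integer. Let $y^{(k)}$ be supported in $[0,L_k]$. Choose an integer $N_k>L_k$ so large that
\begin{equation}\label{eq:Nk}
\sum_{n\ge N_k}\sum_{l=0}^{L_k}(n+l+1)^2\left|\frac{y^{(k)}_lW_l}{W_{n+l}}\right|^{1/m_k}<2^{-k}.
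\end{equation}

Assign the block $I_j=[4^j,2\cdot4^j)$, $j\ge1$, to the unique $k$ with $j\equiv2^{k-1}\pmod{2^k}$. Let $S_k$ be the set of multiples $n$ of $N_k$ such that $[n,n+L_k]$ lies in a block assigned to $k$. For large $j$, such a block $I_j$ contains at least $4^j/(2N_k)$ points of $S_k$. Every large integer lies in $[2\cdot4^j,2\cdot4^{j+2^k})$ for one of these $j$. So $S_k$ has lower density at least $4^{-2^k}/(4N_k)$.

The intervals $[n,n+L_k]$, for $k\ge1$ and $n\in S_k$, are pairwise disjoint. Define
\[
u_{n+l}=\big(y^{(k)}_lW_l/W_{n+l}\big)^{1/m_k}\qquad(n\in S_k,\ 0\le l\le L_k),
\]
and let the other coordinates of $u$ be zero. By \eqref{eq:Nk}, $\sum_i(i+1)^2|u_i|<1$. In particular $u\in\ell_1$.

Up to a scalar factor, a nonzero polynomial vanishing at $0$ has the form $P(t)=t^m(1+R(t))$ with $m\ge1$ and $R(0)=0$. We have $|P(u_i)|\le C|u_i|$ for a constant $C$, and $\varepsilon_n:=\sup_{i\ge n}|R(u_i)|\to0$. Fix $k$ with $m_k=m$ and write $y=y^{(k)}$. For $n\in S_k\cap I_j$, we split the sum
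\[
B_w^nP(u)=\sum_{i\ge n}\frac{W_i}{W_{i-n}}P(u_i)\,e_{i-n}
\]
according to the block containing $i$.

The indices in later blocks satisfy $i>2n$. By \eqref{eq:double}, they contribute at most $C\sum_{i>2n}(i+1)^2|u_i|$ in norm, and this tends to $0$ as $n\to\infty$.

The indices $i\ge n$ in $I_j$ with $u_i\ne0$ have the form $i=n+s+l$, where $s\ge0$ is a multiple of $N_k$ and $0\le l\le L_k$. The corresponding term is
\[
\frac{y_lW_l}{W_{s+l}}\big(1+R(u_i)\big)e_{s+l}.
\]
The terms with $s=0$ add up to $y$, with an error of at most $\varepsilon_n\|y\|$. The terms with $s\ge N_k$ have total norm at most $(1+\varepsilon_n)2^{-k}$. Indeed, by \eqref{eq:Nk} the numbers $|y_lW_l/W_{s+l}|$ are less than $1$, hence at most their $m$th roots. Therefore
\[
\limsup_{n\in S_k,\ n\to\infty}\big\|B_w^nP(u)-y^{(k)}\big\|\le2^{-k}.
\]
Every non-empty open set contains the ball of centre $y^{(k)}$ and radius $2^{1-k}$ for some $k$ with $m_k=m$. It then contains $B_w^nP(u)$ for all large $n\in S_k$. So $P(u)$ is frequently hypercyclic.
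\end{proof}

\section{A concluding remark}

Theorem \ref{thm:cauchy} fails if \eqref{eq:reg} is omitted. This can be seen on the space offered in \cite[Section 4.3]{BCP} as an example of a non-regular algebra.

\begin{example}
Let $X$ be the Banach algebra, for the Cauchy product, of sequences with $\|x\|=\sum_n|x_n|/n!<\infty$. Let $W_n=\log(n+e)/n!$. The shift $B_w$ is continuous because $(nw_n)$ is bounded. It is hypercyclic because $W_n^{-1}e_n\to0$, which is a sufficient condition by \cite[Theorem 4.8]{GP}.

Suppose that it supports a hypercyclic algebra, and let $\xi\ne0$ belong to this algebra. Then $\xi$ is not a multiple of $e_0$, and $X$ has no zero divisors. So $x=\xi^2-\xi_0\xi$ and $x^2$ are nonzero elements of the algebra, and $x_0=0$. Since $\binom ni\ge n$ for $0<i<n$, we get $|(x^2)_n|/n!\le\|x\|^2/n$. Thus $(B_w^nx^2)_0=W_n(x^2)_n\to0$. So $x^2$ is not hypercyclic, which is a contradiction.
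\end{example}

\begin{thebibliography}{99}

\bibitem{Ba} F. Bayart, \emph{Hypercyclic algebras}, J. Funct. Anal. 276 (2019); arXiv:1804.01730.

\bibitem{BCP} F. Bayart, F. Costa J\'unior and D. Papathanasiou, \emph{Baire theorem and hypercyclic algebras}, Adv. Math. 376 (2021). Numbering refers to arXiv:1910.05000.

\bibitem{BM} F. Bayart and \'E. Matheron, \emph{Dynamics of Linear Operators}, Cambridge University Press, 2009.

\bibitem{BeCP1} J. B\`es, J. A. Conejero and D. Papathanasiou, \emph{Convolution operators supporting hypercyclic algebras}, J. Math. Anal. Appl. 445 (2017).

\bibitem{BeCP2} J. B\`es, J. A. Conejero and D. Papathanasiou, \emph{Hypercyclic algebras for convolution and composition operators}, J. Funct. Anal. 274 (2018); arXiv:1706.08022.

\bibitem{BP} J. B\`es and D. Papathanasiou, \emph{Algebrable sets of hypercyclic vectors for convolution operators}, Israel J. Math. 238 (2020); arXiv:1706.08651.

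\bibitem{CWZ} X. Chen, W. Wang and Z.-H. Zhou, \emph{Hypercyclic algebras for weighted double shifts}, arXiv:2611.15559.

\bibitem{FG1} J. Falc\'o and K.-G. Grosse-Erdmann, \emph{Algebrability of the set of hypercyclic vectors for backward shift operators}, Adv. Math. 366 (2020); arXiv:1807.04544.

\bibitem{FG2} J. Falc\'o and K.-G. Grosse-Erdmann, \emph{Algebras of frequently hypercyclic vectors}, Math. Nachr. 293 (2020); arXiv:1904.01923.

\bibitem{GP} K.-G. Grosse-Erdmann and A. Peris, \emph{Linear Chaos}, Springer, 2011.

\bibitem{Sh} S. Shkarin, \emph{On the set of hypercyclic vectors for the differentiation operator}, Israel J. Math. 180 (2010).

\end{thebibliography}

\end{document}
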